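# Synthetic control $t$-tests with many trends and the limits of root-$T$ inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $t$-tests for the average effect of a treatment on one unit, with $N$ control units, $T_0$ pre-treatment periods and $T_1$ post-treatment periods. Chernozhukov, Wüthrich and Zhu (2026) obtain a Student limit for consistent synthetic control weights. They allow one heterogeneous trend, under correct specification and $T_1\ll T_0/\log N$. We give a version of their test that needs neither consistent weights nor correct specification, allows many trends, and covers every ratio $T_1/T_0$. The estimator attains the rate $T_1^{-1/2}+\sqrt{\log N/T_0}$, which is minimax when $T_1=O(T_0)$. A regression adjustment removes the logarithm when the trends are detectable, and no method can remove it for weaker trends. We also show that the sharp range of the original test is $T_1\ll\sqrt{T_0/\log N}$. Beyond this range its coverage can tend to zero, so their theorem on heterogeneous trends needs a correction.

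## 1 Introduction

We develop a Student $t$-test for the average treatment effect on the treated unit (ATT) in synthetic control (SC) studies where the units follow different trends of unknown form. The test is a least squares calculation on a few block averages.

Our starting point is Chernozhukov, Wüthrich and Zhu (2026), henceforth CWZ. Their Theorems 2 and 3 show that a cross-fitted statistic has a $t_{K-1}$ limit if the data are stationary up to a common trend and the weights are $\ell_2$-consistent. Their Theorem 4 adds one trend with heterogeneous loadings. It requires correct specification and $T_1\ll T_0/\log N$, and they leave the case of several trends open.

One would like to drop all these restrictions and still have intervals of length $\min\{T_0,T_1\}^{-1/2}$. We show that the restrictions can be dropped, and we determine when this length is attainable.

1. **Trends of arbitrary strength (Theorem 1).** We fit the weights to block averages of a training sample. The Student limit then holds without consistency or correct specification, with many trends, and for every $T_1/T_0$. The trends may be endogenous. In the leading case the intervals have length of order $T_1^{-1/2}$ if $T_1\ll T_0/\log N$. Otherwise their length exceeds $\sqrt{\log N/T_0}$ by a factor that may diverge arbitrarily slowly.

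2. **Detectable trends (Theorem 2).** Suppose there are finitely many exogenous trends, each at least a constant times $\sqrt{\log N/T_0}$ in size and large relative to the noise in a block average. Regressing on a few selected controls then gives a Student limit at the parametric rate. Validity does not restrict the behavior of these trends after treatment.

3. **Lower bounds (Theorem 3).** Let $T_1=O(T_0)$. For a trend of size $s$ in the window
$$T_1^{-1/2}\ll s\le c\sqrt{\log N/T_0},\tag{1}$$
every valid interval has length at least $s$. Thus the ideal statement above is false, and the thresholds in the first two results are sharp in order.

4. **The original test (Theorem 4).** The CWZ statistic remains valid with several trends if $T_1\ll\sqrt{T_0/\log N}$. For larger $T_1$ we give a model that satisfies the assumptions of their Theorem 4 and in which coverage tends to zero. Their Theorems 1–3 are not affected.

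### 1.1 Related literature

Li (2020) and Masini and Medeiros (2022) use subsampling for average effects with few controls and specified forms of nonstationarity. Masini and Medeiros (2021) allow many nonstationary controls under sparsity, with inference for a fixed number of treated periods. Ferman and Pinto (2021) show that noise in the controls biases the SC weights of Abadie, Diamond and Hainmueller (2010). Liu and Xu (2026) study prediction under shared and idiosyncratic stochastic trends.

Our procedure combines known devices.

- Self-normalization over blocks follows Ibragimov and Müller (2010) and CWZ.
- Fitting weights to temporal aggregates is due to Sun, Ben-Michael and Feller (2024), who derive bias bounds.
- Spruk (2026) fits arbitrary weights on an early sample and calibrates on a later one. He obtains finite-sample intervals under Gaussian noise and a user-specified bound on the drift.
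- Low-frequency inference for a few cointegrated series is developed by Müller and Watson (2013) and Hwang and Sun (2018). The latter obtain $t$ limits.
- Our rule for selecting controls is the column pivoting of Businger and Golub (1965).

Assumption 2 below resembles the relative-magnitude restriction of Rambachan and Roth (2023), but its constant does not enter our interval. Zhu (2019) and Armstrong, Weidner and Zeleneev (2022) study the cost of weak factors in other panel problems. Our lower bound uses the second-moment method for sparse mixtures (Ingster and Suslina, 2003). To our knowledge, the validity results for growing donor pools, the window (1) and the counterexample are new.

### 1.2 Notation

For a series $x$ and a set of periods $H$, $\bar x_H$ is the average of $x_t$ over $H$. We write $a\ll b$ for $a/b\to0$. The norm $\|\cdot\|$ is Euclidean, and $c,C$ are positive constants. The $\beta$-coefficient of two $\sigma$-fields is the total variation distance between their joint law and the product of their marginals. All distributions, and $N\ge2$, may change with the sample size. Numbered results of CWZ refer to the arXiv version.

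## 2 A block $t$-test for the ATT

### 2.1 Setup and object of interest

Unit $0$ is treated in the periods $H_0=\{T_0+1,\dots,T\}$, where $T=T_0+T_1$. Units $1,\dots,N$ are never treated. The target is
$$\tau=\frac1{T_1}\sum_{t\in H_0}\{Y_{0t}(1)-Y_{0t}(0)\},$$
which may be random. We write
$$Y_{it}(0)=\theta_t+m_{it}+V_{it}.$$
Here $\theta_t$ is an arbitrary common process, $m_{it}$ contains unit-specific levels and trends, and $V_{it}$ is stationary noise.

Let $Y_t,m_t,V_t\in\mathbb R^{N+1}$ stack the units. Let $\mathcal W$ be the simplex in $\mathbb R^N$, and put $b(w)=(1,-w')'$. We call the model *correctly specified* if, for some $w\in\mathcal W$, the residual $b(w)'Y_t(0)$ has no trend, has mean zero, and is uncorrelated with the noise of the controls.

### 2.2 Implementing the test

Use periods $1,\dots,n$ for training and divide them into consecutive blocks $J_1,\dots,J_L$ of equal length. After a gap of $\gamma$ periods, choose disjoint pre-treatment blocks $H_1,\dots,H_K$, each consisting of $r$ consecutive periods. Let $\|x\|_J$ be the standard deviation, with divisor $L$, of $\bar x_{J_1},\dots,\bar x_{J_L}$.

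Fix an integer $d\ge0$ with $K\ge d+2$ and $N\ge d+1$. Throughout, $K$ and $d$ are fixed and $r,\gamma,T_1\to\infty$.

**Step 1.** Compute weights $\hat w\in\mathcal W$ from the training differences $\{Y_{it}-Y_{1t}:t\le n\}$. The default is
$$\hat w\in\arg\min_{w\in\mathcal W}\|b(w)'Y\|_J .$$
For any other rule, let $\lambda_T$ be the amount by which $\|b(\hat w)'Y\|_J$ exceeds this minimum.

**Step 2.** For $i\ge2$, let $G_i$ be the centered vector of the $L$ training block averages of $Y_{it}-Y_{1t}$. Select distinct controls $i_1,\dots,i_d$ in turn. Each time, take the one whose $G_i$ is farthest from the span of those already selected.

**Step 3.** For $k=0,\dots,K$, put
$$e_k=b(\hat w)'\bar Y_{H_k},\qquad x_k=\big(1,\ \bar Y_{i_1,H_k}-\bar Y_{1,H_k},\ \dots,\ \bar Y_{i_d,H_k}-\bar Y_{1,H_k}\big)'.$$
Regress $e_k$ on $x_k$ over $k=1,\dots,K$. Let $\hat\phi$ be the coefficient, and let $\hat s^2$ be the residual sum of squares divided by $K-1-d$. Define
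$$\hat\tau=e_0-x_0'\hat\phi,\qquad \mathrm{se}^2=\hat s^2\Big\{\frac r{T_1}+x_0'\Big(\sum_{k=1}^Kx_kx_k'\Big)^{-1}x_0\Big\},\qquad \mathbb T=\frac{\hat\tau-\tau}{\mathrm{se}}.\tag{2}$$
The interval is $\mathcal I=[\hat\tau\pm t_{K-1-d}(1-\alpha/2)\,\mathrm{se}]$.

For $d=0$ we have $\mathrm{se}^2=\hat s^2(1+Kr/T_1)/K$. This is the formula of CWZ, with $\hat w$ in place of their cross-fitted weights.

## 3 Theoretical properties with trends of arbitrary strength

We first restrict the noise.

**Assumption 1.** The process $\{V_t\}$ is covariance-stationary with mean zero. There are constants $q>2$ and $\nu>q/(q-2)$ such that $E|V_{it}|^q\le C$. For all $t$ and $j\ge1$, the $\beta$-coefficient of $\sigma(V_s,m_s:s\le t)$ and $\sigma(V_s:s\ge t+j)$ is at most $Cj^{-\nu}$.

Trends may depend on current and past noise, and the cross-sectional correlation of $V_t$ is unrestricted. Let $\Omega$ be the long-run covariance matrix of $V_t$, and put $\sigma^2(w)=b(w)'\Omega b(w)$.

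The next condition limits the imbalance that can appear after training.

**Assumption 2.** There is a finite, possibly random $\kappa_T\ge 0$ such that, for all $w\in\mathcal W$,
$$\max_{0\le k\le K}\big|b(w)'(\bar m_{H_k}-\bar m_{H_1})\big|\le\kappa_T\,\|b(w)'m\|_J .$$

No factor structure is imposed, and $L$ may grow. Appendix A verifies $\kappa_T=O_P(1)$ for any fixed collection of polynomial trends and unit roots when $n\asymp T$, whatever the loadings. Define
$$\delta_T=\min_{w\in\mathcal W}\|b(w)'m\|_J,\qquad \varepsilon_T=\max_{0\le i\le N}\|V_i\|_J,\qquad B_T=\kappa_T(\delta_T+\lambda_T+4\varepsilon_T).$$
We have $\delta_T=0$ whenever some synthetic control reproduces the treated unit's trend up to a constant. This is weaker than correct specification.

**Theorem 1.** *Let Assumptions 1 and 2 hold, and let $d=0$.*

*(i) $|\hat\tau-\tau|\le2B_T+O_P(r^{-1/2}+T_1^{-1/2})$.*

*(ii) If $\sqrt r\,B_T=o_P(1)$ and $1/\sigma(\hat w)=O_P(1)$, then $\mathbb T\to_d t_{K-1}$ and $P(\tau\in\mathcal I)\to1-\alpha$. The length of $\mathcal I$ is $O_P(r^{-1/2}+T_1^{-1/2})$.*

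The key step is that block averaging reduces the noise in the fitting criterion to $\varepsilon_T$. The weights therefore balance the trends to that accuracy, whether or not they converge.

In the settings of CWZ's Theorems 2 and 3, $m_{it}$ is constant over time and $\kappa_T=0$. Theorem 1 then holds for **every** training rule and **every** $N$. It dispenses with their consistency condition, their eigenvalue bound and their bound on the largest observation. In exchange, we require $q$ moments of the controls.

**Remark 1.** Under the conditions of (ii), the proof shows that $\hat\tau-\tau$ is asymptotically normal with variance $\sigma^2(\hat w)\{1/T_1+1/(Kr)\}$. With stationary data one can take $n+\gamma=o(T_0)$. If $\sigma(\hat w)$ converges to the long-run standard deviation in CWZ, we recover their asymptotic variance, so the split costs nothing to first order.

Now let $L$ be fixed and $n\asymp T_0$. If the training block averages are sub-Gaussian at scale $T_0^{-1/2}$, a union bound gives $\varepsilon_T=O_P(\sqrt{\log N/T_0})$. This covers Gaussian noise. For bounded $N$, the same bound follows from Assumption 1 alone.

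**Corollary 1.** *Let Assumptions 1 and 2 hold with $d=0$, $\kappa_T=O_P(1)$ and $\delta_T=\lambda_T=0$. Suppose $\varepsilon_T=O_P(\sqrt{\log N/T_0})$ and $1/\sigma(\hat w)=O_P(1)$.*

*(i) If $r\asymp T_0$, then $\hat\tau-\tau=O_P\big(T_1^{-1/2}+\sqrt{\log N/T_0}\big)$.*

*(ii) If $r\ll T_0/\log N$, then $\mathbb T\to_d t_{K-1}$, whatever the ratio $T_1/T_0$. In particular, $r=T_1$ is allowed when $T_1\ll T_0/\log N$.*

## 4 Theoretical properties with detectable trends

When $T_1\gtrsim T_0/\log N$, Corollary 1 requires blocks shorter than $T_1$. The regression adjustment avoids this loss.

For a process $\xi_t\in\mathbb R^p$, let $\Sigma_J$ and $\Sigma_H$ be the covariance matrices of its averages over $J_1,\dots,J_L$ and over $H_1,\dots,H_K$. The divisors are $L$ and $K$. Let $s_J^2$ and $s_H^2$ be their smallest eigenvalues.

**Assumption 3.** For some $p\le d$, $m_{it}=\mu_i+\beta_i'\xi_t+\zeta_{it}$, where $\xi_t\in\mathbb R^p$ and the $\beta_i$ are nonrandom. The following conditions hold.

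1. The collection $(\mu,\xi,\zeta)$ is independent of $V$.
2. $\beta_0=\sum_{i\ge1}w_i^0\beta_i$ for some $w^0$ with $\sum_iw_i^0=1$ and $\|w^0\|_1\le C$. Also, $\max_{i\ge1}|a'(\beta_i-\beta_1)|\ge\|a\|$ for all $a\in\mathbb R^p$.
3. $\sqrt r\max_i\max_{0\le k\le K}|\bar\zeta_{i,H_k}|=o_P(1)$.
4. If $p\ge1$, then $\sqrt r\,s_H\to\infty$ in probability and $P\big(s_J>2^{p+4}\max_i\|V_i+\zeta_i\|_J\big)\to1$.
5. $b'\Omega b\ge c\|b\|^2$ whenever the entries of $b$ sum to zero.

The inequality in condition 2 fixes the scale of $\xi_t$. The term $\zeta$ collects any number of negligible trends. The components of $\xi_t$ may be correlated and may grow at different rates. The treated unit's loading may lie outside the convex hull of the controls' loadings.

**Theorem 2.** *Let Assumptions 1 and 3 hold, and use any rule in Step 1. Then $\mathbb T\to_d t_{K-1-d}$ and $P(\tau\in\mathcal I)\to1-\alpha$. The length of $\mathcal I$ is $O_P\big(T_1^{-1/2}+r^{-1/2}(1+h_T)\big)$, where*
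$$h_T=\Big\|\Sigma_H^{-1/2}\Big(\bar\xi_{H_0}-\frac1K\sum_{k=1}^K\bar\xi_{H_k}\Big)\Big\|\qquad(h_T=0\text{ if }p=0).$$

We may take $r\asymp T_0$, and $T_1/T_0$ is unrestricted. The post-treatment path of $\xi_t$ affects the length of the interval but not its validity.

Only an upper bound on $p$ is needed. Surplus regressors are asymptotically Gaussian noise, and the Student law survives conditioning on them.

## 5 Sharpness

### 5.1 Limits for all procedures

Call a sequence of model classes $\mathcal P_T$ *unresolvable at scale $s$* if two statements hold.

- Every estimator $\tilde\tau$ satisfies $\liminf\sup_{P\in\mathcal P_T}P(|\tilde\tau-\tau|\ge s/2)\ge1/2$.
- Every interval $\tilde{\mathcal I}$ with $\liminf\inf_{P\in\mathcal P_T}P(\tau\in\tilde{\mathcal I})\ge1-\alpha$ satisfies $\liminf\sup_{P\in\mathcal P_T}P(\text{length}(\tilde{\mathcal I})\ge s)\ge1-2\alpha$.

**Theorem 3.** *Let $N\to\infty$. In each case below there are $c>0$ and classes of Gaussian models that are unresolvable at scale $s$. Their noise is serially independent, with covariance eigenvalues bounded above and away from zero.*

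*(i) Let $0<s\le c\sqrt{\log N/T}$. The models have $\delta_T=0$ and one trend, $m_{it}=\beta_ig_t$ with $\beta_i\in\{0,1\}$. Before treatment $g_t=st/T_0$. Afterwards $g_t$ is constant and equals $s$ or $2s$.*

*(ii) If $N=\lceil T^a\rceil$ with $a>1$, the models in (i) can be taken to be correctly specified.*

*(iii) Let $N=\lceil T^a\rceil$ with $a>1$, and let $\sqrt{T_0/\log N}\ll T_1\ll T_0/\log N$. Put*
$$s^2=c\min\big\{\log N/T_1,\ \sqrt{\log N/T}\big\},$$
*so that $s\gg T_1^{-1/2}$. The models satisfy Assumptions 5–7 of CWZ.*

For $n\asymp T_0$, the models in (i) have $\kappa_T=O(1)$ and $s_J\asymp s$. The error $T_1^{-1/2}$ is unavoidable even without trends, since the treated unit's post-treatment noise is confounded with $\tau$. Hence the rate in Corollary 1(i) is minimax when $T_1=O(T_0)$. In the same range, the threshold $\sqrt{\log N/T_0}$ implied by Assumption 3 cannot be lowered by more than a constant factor if root-$T$ length is to be kept.

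Part (iii) explains why Assumption 2 is stated for block averages. CWZ compare the post-treatment mean of a trend with its per-period magnitude before treatment. Under that condition alone, no procedure attains length $T_1^{-1/2}$ in the range of part (iii).

### 5.2 The range of the cross-fitted test

In this subsection $T_1\ll T_0$ and $H_k=\{(k-1)T_1+1,\dots,kT_1\}$. Let $X_t$ be the vector of control outcomes. CWZ compute $\hat w_{(k)}$ by least squares over $\mathcal W$, using all pre-treatment periods outside $H_k$. They set
$$\hat\tau_k=b(\hat w_{(k)})'(\bar Y_{H_0}-\bar Y_{H_k}).$$
Their statistic $\mathbb T_K$ is (2) with $d=0$ and $r=T_1$, and with $\hat\tau_k$ in place of $e_0-e_k$. Put $\Lambda=\sqrt{T_0\log N}$.

**Assumption 4.** We have $X_t=\mathbf 1\theta_t+Z_t+B\xi_t$ and $Y_{0t}(0)=X_t'w+u_t$, with $w\in\mathcal W$ and $\xi_t$ of any dimension. The process $(Z_t,u_t)$ is covariance-stationary with mean zero and is independent of $\xi$. It satisfies the weak dependence conditions in Assumption 3 of CWZ, and $\lambda_{\min}(EZ_tZ_t')\ge c$.

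For each $k$, stack the fitting sample into $\Xi,Z,u$, and let $\Pi$ project onto the columns of $\Xi$. Then
$$\|Z'u\|_\infty+\|Z'Z-EZ'Z\|_\infty+\|\Pi u\|^2+\max_i\|\Pi Z_i\|^2=O_P(\Lambda),$$
where $\|\cdot\|_\infty$ is the largest absolute entry. Also, $\bar\xi_H'(\Xi'\Xi)^{-1}\bar\xi_H=O_P(1/T_0)$ for $H\in\{H_0,H_k\}$.

For scalar $\xi_t$, these rate conditions follow from Assumptions 6 and 7 of CWZ.

**Theorem 4.** *(i) If Assumption 4 holds and $T_1\ll\sqrt{T_0/\log N}$, then $\mathbb T_K\to_d t_{K-1}$.*

*(ii) Let $N=T_0$ and $\sqrt{T_0/\log N}\ll T_1\ll T_0/\log N$. There is a Gaussian model with $\xi_t=t$, satisfying Assumption 4 and Assumptions 5–7 of CWZ, in which $\mathbb T_K\to\infty$ in probability. The coverage of their interval tends to zero.*

Corollary 1 applies to the model in (ii), so our interval with $r=T_1$ has the nominal coverage there.

**Remark 2.** The loadings in (ii) shrink with $T_0$, as CWZ's Assumption 5 permits. The gap in their proof arises in applying their Lemma 7. That lemma's bound on the trend imbalance contains $\sqrt{\lambda_2}$, where $\lambda_2$ bounds $\|Z'u\|_\infty$ and has order $\Lambda$. The proof of their Theorem 4 omits this term. Retaining it gives the range in (i).

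## 6 Recommendations for practice

If little is known about the trends, use $d=0$, the default weights, and blocks that are short relative to $T_0/\log N$. If the trends are few, pronounced and plausibly exogenous, use long blocks and take $d$ at least as large as their number. Each added regressor costs one degree of freedom.

Our results have three limits.

- Theorem 2 needs a fixed number of exogenous trends. Endogenous trends are covered only at the rate of Theorem 1.
- The lower bounds match the upper bounds only when $T_1=O(T_0)$. Under correct specification they also need more controls than periods.
- The theory is asymptotic, and we report no simulations. The training split may be costly in short panels.

## Appendix A Verification of the trend conditions

Let $m_{it}=\mu_i+\beta_i'\xi_t$. By the Cauchy–Schwarz inequality, Assumption 2 holds with
$$\kappa_T=\max_k\|\Sigma_J^{-1/2}(\bar\xi_{H_k}-\bar\xi_{H_1})\|.$$
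This quantity does not involve the loadings. It is also invariant to invertible linear transformations of $\xi_t$.

Suppose $\xi_t\in\mathbb R^p$ consists of $t,\dots,t^{j}$ and $p-j$ unit root processes. Assume the latter, scaled by $T^{-1/2}$, converge to a Brownian motion with nonsingular covariance. Let $n\asymp T$ and fix $L\ge p+1$.

After rescaling its coordinates, $\xi_t$ is $O_P(1)$ uniformly in $t$. Along subsequences where $n/T$ converges, the rescaled $\Sigma_J$ has an almost surely nonsingular limit, for two reasons. A nonconstant polynomial of degree at most $j$ cannot have equal averages on $j+1$ disjoint intervals. The Brownian block averages have a joint density. Hence $\kappa_T=O_P(1)$ and $1/s_J=O_P(T^{-1/2})$.

If $r\asymp T$ and $K\ge p+1$, the same argument gives $1/s_H=O_P(T^{-1/2})$ and $h_T=O_P(1)$. For a fixed sequence of loadings, restrict $\xi_t$ to the span of the $\beta_i-\beta_1$ and multiply it by a constant. This gives the normalization in Assumption 3 and preserves these bounds.

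## Appendix B Proofs

### B.1 Two auxiliary lemmas

**Lemma 1.** *Let Assumption 1 hold. Let $\mathcal F$ be a $\sigma$-field whose $\beta$-coefficient with $\sigma(V_t:t>n+\gamma)$ tends to zero.*

*(i) If $b$ is $\mathcal F$-measurable and $\|b\|_1=O_P(1)$, then $b'\bar V_{H_k}=O_P(|H_k|^{-1/2})$.*

*(ii) Let $U$ be $\mathcal F$-measurable, with a fixed number of columns, each of $\ell_1$-norm $O_P(1)$. Suppose $P(U'\Omega U=I)\to1$. Then the vectors $S_k=|H_k|^{1/2}U'\bar V_{H_k}$, $k=0,\dots,K$, converge jointly to independent $N(0,I)$ vectors. They converge jointly with any $\mathcal F$-measurable sequence that converges in distribution, and the two limits are independent.*

*Proof.* Replacing $\{V_t\}_{t>n+\gamma}$ by a copy independent of $\mathcal F$ changes all probabilities by $o(1)$. After conditioning on $\mathcal F$, it suffices to treat arbitrary nonrandom sequences $b,U$ with bounded $\ell_1$-norms.

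Choose $q'\in(2,q)$ with $\nu(1-2/q')>1$. Let $z_t$ be centered functions of $V_t$. Davydov's (1968) inequality bounds their covariance at lag $j$ by $Cj^{-\nu(1-2/q')}\max_t\|z_t\|_{L^{q'}}^2$. Thus, for any set of periods $A$,
$$\operatorname{Var}\Big(\sum_{t\in A}z_t\Big)\le C|A|\max_t\|z_t\|_{L^{q'}}^2.\tag{3}$$
This proves (i). Now take $z_t=v'U'V_t$ for a fixed $v$. The same summable bound shows that a sum over $h$ consecutive periods has variance $h(\|v\|^2+o(1))$ as $h\to\infty$.

Delete the first $\lfloor|H_k|^{1/2}\rfloor$ periods of each block. By (3), this changes $S_k$ by $o_P(1)$. By mixing, the shortened blocks are asymptotically independent. It remains to prove a central limit theorem for one block of length $h$.

Truncate $z_t$ at $\log h$ and recenter. The remainder has $L^{q'}$-norm $o(1)$, so it is negligible by (3). Divide the block into alternating long and short pieces, of lengths $\lfloor h^{1/2-\iota}\rfloor$ and $\lfloor h^{1/2-2\iota}\rfloor$. The short pieces and the final incomplete piece are negligible by (3).

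Making the long pieces independent costs $O(h^{1/2+\iota-\nu(1/2-2\iota)})$ in total variation. Since $\nu>1$, this vanishes for small $\iota>0$. After division by $\sqrt h$, each long sum is $O(h^{-\iota}\log h)$, and their variances add up to $\|v\|^2+o(1)$. Lindeberg's theorem completes the proof. ∎

The statistic $\mathbb T$ is computed from the responses $e_k-\tau1\{k=0\}$ and the regressors $x_k$. It is unchanged by the following operations, applied to all $k=0,\dots,K$:

- subtracting a linear function of $x_k$ from the response;
- multiplying the response by a positive number;
- applying an invertible linear map to $x_k$.

Put $\rho_k=\sqrt{r/|H_k|}$, so that $\rho_k=1$ for $k\ge1$.

**Lemma 2.** *Let $S_k=(\eta_k,W_k')'$ be as in Lemma 1(ii), with $W_k\in\mathbb R^{d-p}$. Let $f_0,\dots,f_K\in\mathbb R^p$ be $\mathcal F$-measurable. Suppose that $\sum_{k\ge1}f_k=0$ and $\sum_{k\ge1}f_kf_k'=KI$ with probability approaching one. Suppose the operations above produce responses and regressors*
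$$y_k=\rho_k\eta_k+o_P(1),\qquad x_k=(1,f_k',\rho_kW_k')'+o_P(1+\rho_k).$$
*Then $\mathbb T\to_d t_{K-1-d}$. The standard error computed from $(y_k,x_k)$ is $O_P(D)$, where $D^2=1+\|f_0\|^2+\rho_0^2$.*

*Proof.* Dividing $y_0$, $x_0$ and $\rho_0$ by $D$ leaves $\mathbb T$ unchanged. Put $(a_1,a_2,a_3)=(1,f_0,\rho_0)/D$, which is a unit vector.

Every subsequence has a further subsequence along which $(f_1,\dots,f_K,a)$ converges in distribution. By Lemma 1, the $S_k$ converge jointly with it to independent standard normal vectors. We use the same symbols for the limits.

The limiting design $\mathbf X$ has rows $(1,f_k',W_k')$, $k\ge1$, and has full column rank almost surely. Let $x=(a_1,a_2',a_3W_0')'$ and $\eta=(\eta_1,\dots,\eta_K)'$. The numerator converges to
$$a_3\eta_0-x'(\mathbf X'\mathbf X)^{-1}\mathbf X'\eta .$$
Given $(f,a,W)$, this variable is centered normal with variance $a_3^2+x'(\mathbf X'\mathbf X)^{-1}x$. The variance is positive because $a\ne0$. The variable is independent of the residual sum of squares, which is $\chi^2_{K-1-d}$. The continuous mapping theorem gives both claims along the subsequence, and hence along the whole sequence. ∎

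### B.2 Proof of Theorem 1 and Corollary 1

For $w\in\mathcal W$, the entries of $b(w)$ sum to zero and $\|b(w)\|_1=2$. Therefore
$$\big|\,\|b(w)'Y\|_J-\|b(w)'m\|_J\big|\le2\varepsilon_T .$$
Apply this to $\hat w$ and to a minimizer defining $\delta_T$. We obtain $\|b(\hat w)'m\|_J\le\delta_T+\lambda_T+4\varepsilon_T$. By Assumption 2,
$$e_k-\tau1\{k=0\}=b(\hat w)'\bar m_{H_1}+b(\hat w)'\bar V_{H_k}+R_k,\qquad|R_k|\le B_T .$$

Take $\mathcal F=\sigma(V_t,m_t:t\le n)$. The weights are $\mathcal F$-measurable because $\theta_t$ cancels from the training differences. Part (i) follows from Lemma 1(i).

For (ii), subtract the constant $b(\hat w)'\bar m_{H_1}$ and multiply by $\sqrt r/\sigma(\hat w)$. Then apply Lemma 2 with $U=b(\hat w)/\sigma(\hat w)$ and $p=d=0$. The length bound uses $\sigma(\hat w)\le C$, which follows from (3).

Corollary 1 is the case $B_T=O_P(\sqrt{\log N/T_0})$. ∎

### B.3 Proof of Theorem 2

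We first show that Step 2 finds controls that span the trends. Put $\tilde\beta_i=\beta_i-\beta_1$, and let $\mathsf P$ have columns $\tilde\beta_{i_1},\dots,\tilde\beta_{i_p}$.

**Lemma 3.** *If $s_J>2^{p+4}\max_i\|V_i+\zeta_i\|_J$, then $\mathsf P$ is invertible. Moreover, $\|\mathsf P^{-1}\|\le2^{p+1}$ and $\max_{i\ge1}\|\mathsf P^{-1}\tilde\beta_i\|\le2^{p+1}$.*

*Proof.* Scale the $G_i$ by $L^{-1/2}$. Then $G_i=\Xi\tilde\beta_i+E_i$, where $\Xi'\Xi=\Sigma_J$ and
$$\|E_i\|\le\epsilon:=2\max_l\|V_l+\zeta_l\|_J .$$
Let $Q_j$ be the Gram–Schmidt residual of the $j$th selected vector, and put $\pi_j=\|Q_j\|$. The selection rule makes $\pi_j$ nonincreasing. It also ensures that the projection of any $G_i$ on $Q_j$ has coefficient at most one in absolute value.

By induction, $Q_j$ is a combination of $G_{i_1},\dots,G_{i_j}$ whose coefficients have $\ell_1$-norm at most $2^{j-1}$. Hence
$$G_i=\sum_{j\le p}c_{ij}G_{i_j}+R_i,\qquad\|c_i\|_1\le2^p-1,\qquad\|R_i\|\le\pi_{p+1},$$
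where $\pi_{p+1}$ is the largest residual norm after $p$ steps.

Suppose $\pi_{p+1}>0$, and let $Q_{p+1}$ be a residual attaining it. The span of $Q_1,\dots,Q_{p+1}$ contains a unit vector $v$ orthogonal to the $p$ columns of $\Xi$. Then $|v'Q_j|\le2^{j-1}\epsilon$, and so
$$1=\sum_{j\le p+1}\frac{(v'Q_j)^2}{\pi_j^2}\le\frac{4^{p+1}\epsilon^2}{\pi_{p+1}^2}.$$
Thus $\pi_{p+1}\le2^{p+1}\epsilon$ in all cases. It follows that
$$s_J\|\tilde\beta_i-\mathsf Pc_i\|\le\|\Xi(\tilde\beta_i-\mathsf Pc_i)\|\le\pi_{p+1}+2^p\epsilon\le3\cdot2^p\epsilon,$$
and hence $\|\tilde\beta_i-\mathsf Pc_i\|\le1/2$.

For a unit vector $a$, the normalization of the loadings gives
$$1\le\max_i|a'\tilde\beta_i|\le2^p\|\mathsf P'a\|+\tfrac12 .$$
Therefore $\|\mathsf P^{-1}\|\le2^{p+1}$ and $\|\mathsf P^{-1}\tilde\beta_i\|\le\|c_i\|+2^p\le2^{p+1}$. ∎

*Proof of Theorem 2.* Let $\mathcal F$ be generated by $\{V_t\}_{t\le n}$ and the whole of $(\mu,\xi,\zeta)$. By independence, Lemma 1 applies. We work on the $\mathcal F$-measurable event that Lemma 3 applies and $s_H>0$. Its probability tends to one. Matrices with no columns are omitted.

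Write the selected differences as $A_1'Y_t$ for the first $p$ controls and $A_2'Y_t$ for the rest. Put $\mathsf B=(\beta_0,\dots,\beta_N)$, so that $\mathsf BA_1=\mathsf P$. Define
$$\tilde b=(I-A_1\mathsf P^{-1}\mathsf B)\,b(\hat w),\qquad\tilde A=(I-A_1\mathsf P^{-1}\mathsf B)A_2 .$$
Then $\mathsf B\tilde b=0$ and $\mathsf B\tilde A=0$. Note that $\mathsf Bb(\hat w)=\sum_i(w_i^0-\hat w_i)\tilde\beta_i$. By Lemma 3, $\tilde b$ and the columns of $\tilde A$ have bounded $\ell_1$-norms. Their entries sum to zero.

Rows $i_{p+1},\dots,i_d$ of $\tilde A$ form an identity matrix. Hence $\Gamma=\tilde A'\Omega\tilde A\succeq cI$. Put
$$b_*=\tilde b-\tilde A\Gamma^{-1}\tilde A'\Omega\tilde b,\qquad\sigma_*^2=b_*'\Omega b_*,\qquad U=(b_*/\sigma_*,\ \tilde A\Gamma^{-1/2}).$$
The entry of $b_*$ for unit $0$ is one, so $\sigma_*^2\ge c$. The entries of $\Omega$ are bounded. Thus $\sigma_*^2\le C$, the columns of $U$ have bounded $\ell_1$-norms, and $U'\Omega U=I$.

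The vector $b_*-b(\hat w)$ lies in the column span of $(A_1,A_2)$. Also, $(A_1,\tilde A)$ is an invertible transformation of $(A_1,A_2)$. We may therefore replace the response and the last $d-p$ regressors by the entries of
$$\sqrt r\,U'(\bar Y_{H_k}(0)-\mu)=\rho_kS_k+o_P(1).$$
Here $\theta$ and $\xi$ cancel exactly, and $\zeta$ contributes $o_P(1)$.

Let $\bar\xi=K^{-1}\sum_{k\ge1}\bar\xi_{H_k}$ and $f_k=\Sigma_H^{-1/2}(\bar\xi_{H_k}-\bar\xi)$. Replace the $p$ regressors $A_1'\bar Y_{H_k}$ by
$$\Sigma_H^{-1/2}\big\{(\mathsf P')^{-1}A_1'(\bar Y_{H_k}-\mu)-\bar\xi\big\}=f_k+O_P\Big(\frac{1+\rho_k}{\sqrt r\,s_H}\Big).$$
The error bound follows from Lemma 1(i), Lemma 3 and condition 3 of Assumption 3. By condition 4, the error is $o_P(1+\rho_k)$.

Lemma 2 now gives the Student limit. It also gives $\mathrm{se}=O_P(\sigma_*D/\sqrt r)$. Since $\|f_0\|=h_T$, this is the stated length. ∎

### B.4 Proof of Theorem 3

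**Construction.** Let $\mathcal S$ be a set of $M$ controls, and let $y_t,\epsilon_{it}$ be independent $N(0,1)$ variables. Consider
$$Y_{0t}(0)=g_t+y_t,\qquad Y_{it}=(g_t+\ell y_t)1\{i\in\mathcal S\}+\epsilon_{it}\quad(i\ge1).\tag{4}$$
Uniform weights on $\mathcal S$ cancel the trend, so $\delta_T=0$.

In case (i), take $M=1$, $\ell=0$ and $\psi=1$. In cases (ii) and (iii), take
$$\psi=1-1/a,\qquad M=\big\lceil8\sqrt{T/(\psi\log N)}\big\rceil,$$
and let $\ell\le1/2$ solve $\ell(1-\ell)=1/M$. Then $\ell\le2/M$. In all cases, $M^2/N\le N^{-\psi}$ for large $T$. Since $\ell\sqrt M\le1$, the noise covariance has the required eigenvalue bounds.

In cases (ii) and (iii), the residual for uniform weights on $\mathcal S$ is
$$u_t=(1-\ell)y_t-M^{-1}\sum_{i\in\mathcal S}\epsilon_{it}.$$
It has variance $1-\ell$. Its covariance with the noise of a control in $\mathcal S$ is $\ell(1-\ell)-1/M=0$. It is therefore independent of all controls, and the model is correctly specified.

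Before treatment, let $g_t=st/T_0$ in cases (i) and (ii), and $g_t=0$ in case (iii). Afterwards consider two hypotheses:

- $g_t=2s$, and the treatment effect is $0$;
- $g_t=s$, and the treatment effect is $s$.

The observed treated series is the same function of $y$ under both. Let $\mathcal P_T$ contain both hypotheses for every $\mathcal S$. For small $c$, both satisfy $\|g\|^2\le(\psi/8)\log N$.

**Indistinguishability.** Draw $\mathcal S$ uniformly and condition on $y$. Put $v=g+\ell y$. On the event $\|y\|^2\le2T$, whose probability tends to one,
$$\|v\|^2\le2\|g\|^2+2\ell^2\|y\|^2\le(\psi/2)\log N .$$
Compare the conditional law of the controls with that of independent standard normal variables. Let $\mathcal S'$ be an independent copy of $\mathcal S$. The chi-square divergence satisfies
$$1+\chi^2=E\exp\big(|\mathcal S\cap\mathcal S'|\,\|v\|^2\big)\le\Big(1+\frac MNe^{\|v\|^2}\Big)^M\le\exp(N^{-\psi/2})\to1 .$$
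For the first inequality, expand $\prod_{i\in\mathcal S}\big(1+(e^{\|v\|^2}-1)1\{i\in\mathcal S'\}\big)$. Then use the fact that $\mathcal S'$ contains any given $j$ indices with probability at most $(M/N)^j$.

The mixtures under the two hypotheses are thus within $o(1)$ of each other in total variation. Their values of $\tau$ are $0$ and $s$, which gives the claim for estimators. Under the first mixture, a valid interval contains both $0$ and $s$ with probability at least $1-2\alpha-o(1)$. The same bound holds for some $\mathcal S$, which gives the claim for intervals.

**The CWZ assumptions in case (iii).** For small $c$ we have $Ms^2\le1/2$. Take independent Gaussian white noises
$$Z_t\sim N\big(0,\ I+(\ell^2-s^2)\mathbf 1_{\mathcal S}\mathbf 1_{\mathcal S}'\big),\qquad\tilde\xi_t\sim N(0,1),\qquad u_t\sim N(0,1-\ell).$$
Put $\xi_t=\tilde\xi_t+g_t/s$ and $\beta=s\mathbf 1_{\mathcal S}$. Then $X_t=Z_t+\beta\xi_t$ and $Y_{0t}(0)=X_t'\mathbf 1_{\mathcal S}/M+u_t$ have the law (4). This is their Assumption 5, and the eigenvalues of $EZ_tZ_t'$ lie in $[1/2,2]$.

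On each fitting sample, $\sum\xi_t^2/T_0\to1$ in probability. The averages of $\xi_t$ over $H_0$ and $H_k$ are $O_P(1)$. This gives their Assumption 6. Their Assumption 7 follows from independence, Gaussian and Bernstein tail bounds, and a union bound over polynomially many terms. ∎

### B.5 Proof of Theorem 4

**Part (i).** Fix $k$ and put $\Delta=\hat w_{(k)}-w$. Its entries sum to zero and $\|\Delta\|_1\le2$. On the fitting sample let $F=X\Delta=Z\Delta+\Xi B'\Delta$. Then $(I-\Pi)F=(I-\Pi)Z\Delta$. The least squares inequality gives
$$\|F\|^2\le2u'F=2u'\Pi F+2u'Z\Delta-2u'\Pi Z\Delta\le O_P(\sqrt\Lambda)\|F\|+O_P(\Lambda).$$
Thus $\|F\|=O_P(\sqrt\Lambda)$. Since $\Xi B'\Delta=\Pi F-\Pi Z\Delta$, both $\|\Xi B'\Delta\|$ and $\|Z\Delta\|$ are $O_P(\sqrt\Lambda)$.

The conditions on $Z'Z$ now give $\|\Delta\|^2=O_P(\Lambda/T_0)=o_P(1)$. For $H\in\{H_0,H_k\}$, the Cauchy–Schwarz inequality gives
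$$\bar\xi_H'B'\Delta=O_P\big(\sqrt{\Lambda/T_0}\big)=O_P\big((\log N/T_0)^{1/4}\big)=o_P(T_1^{-1/2}).$$

The coupling step in the proof of CWZ's Theorem 1 establishes the following under their Assumption 3. If $\Delta$ is a function of the fitting sample with $\|\Delta\|_1\le2$ and $\|\Delta\|=o_P(1)$, then $\bar Z_H'\Delta=o_P(T_1^{-1/2})$. This step applies here after conditioning on $\xi$. Hence
$$\hat\tau_k-\tau=\bar u_{H_0}-\bar u_{H_k}+o_P(T_1^{-1/2}).$$
Lemmas 1 and 2, with $u$ in place of $V$ and $d=0$, give the result.

**Part (ii).** Let $\mathcal S$ contain $M=\lceil\sqrt{T_0}\rceil$ controls, and put $\omega=\frac12(\log N/T_0)^{1/4}$. Take
$$\theta_t=0,\qquad\xi_t=t,\qquad B=\frac{\omega}{T_0}\mathbf 1_{\mathcal S},\qquad w=\frac1M\mathbf 1_{\mathcal S}.$$
Let all $u_t$ and $Z_{it}$ be independent centered normal variables. Their variance is $1/4$ for $Z_{it}$ with $i\in\mathcal S$, and one otherwise. CWZ's Assumption 5 holds by construction, and their Assumption 6 by summing powers of $t$. Their Assumption 7 follows from the tail bounds used in B.4. Our Assumption 4 follows as well.

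We show that, with probability approaching one, every $\hat w_{(k)}$ puts zero weight on $\mathcal S$. Fix $k$ and regard all series as vectors on the fitting sample. Write $g_t=\omega t/T_0$, $\bar Z=M^{-1}\sum_{i\in\mathcal S}Z_i$ and $G=g+\bar Z$. The treated series is $Y=G+u$. We have $\|g\|^2\le\Lambda/4$ and $\|\bar Z\|^2=O_P(\sqrt{T_0})$. Therefore
$$\|G\|^2\le\big(\tfrac14+o_P(1)\big)\Lambda,\qquad\|Y\|^2=(1+o_P(1))T_0 .$$
Let $\hat z$ be the projection of $Y$ on the convex hull of $\{Z_j:j\notin\mathcal S\}$, and put $R=Y-\hat z$.

*Step 1: a lower bound on $\hat z'R$.* Given $Y$, the scores $Z_j'Y/\|Y\|$, $j\notin\mathcal S$, are independent $N(0,1)$. The number exceeding $\sqrt{0.9\log N}$ is binomial with mean $N^{0.55-o(1)}\gg M$. Let $z$ be the average of the $M$ vectors with the largest scores. Then $z'Y\ge0.94\Lambda$ with probability approaching one.

The component of $z$ along $Y$ has squared norm $O_P(\log N)$. The orthogonal components are independent of the scores, and their average has squared norm $O_P(T_0/M)$. Thus $\|z\|^2=o_P(\Lambda)$.

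It follows that $\|R\|\le\|Y-z\|\le\|Y\|$ with probability approaching one. On this event,
$$\|\hat z\|^2\le2\hat z'Y\le2\max_{j\notin\mathcal S}Z_j'Y=O_P(\Lambda).$$
By the projection inequality, with probability approaching one,
$$\hat z'R\ge z'R\ge z'Y-\|z\|\|\hat z\|\ge0.9\Lambda .$$

*Step 2: an upper bound on $X_i'R$ for $i\in\mathcal S$.* Write $X_i=(Z_i-\bar Z)+G$. The vectors $Z_i-\bar Z$ are independent of $(\bar Z,u,\{Z_j\}_{j\notin\mathcal S})$, and hence of $R$. The Gaussian maximal inequality gives
$$\max_{i\in\mathcal S}(Z_i-\bar Z)'R\le\big(\tfrac12+o_P(1)\big)\|R\|\sqrt{2\log M}\le\big(\tfrac12+o_P(1)\big)\Lambda .$$
Next, $G'R=\|G\|^2+G'u-G'\hat z$. Here $G'u=O_P(\|G\|)$, and
$$|G'\hat z|\le\max_{j\notin\mathcal S}|G'Z_j|=O_P\big(\|G\|\sqrt{\log N}\big).$$
Both terms are $o_P(\Lambda)$. Therefore $\max_{i\in\mathcal S}X_i'R\le0.8\Lambda$ with probability approaching one.

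*Step 3: conclusion.* By Steps 1 and 2, $(X_i-\hat z)'R<0$ for $i\in\mathcal S$. For the other controls, $(X_i-\hat z)'R\le0$ by the definition of $\hat z$. So $\hat z$ is also the projection of $Y$ on the convex hull of all controls. Every minimizer satisfies $\sum_i\hat w_{(k),i}(X_i-\hat z)'R=0$, and must therefore put zero weight on $\mathcal S$.

The weights $\hat w_{(k)}$ are independent of the noise in $H_0\cup H_k$, and $\|\hat w_{(k)}\|\le1$. Consequently,
$$\hat\tau_k-\tau=\bar g_{H_0}-\bar g_{H_k}+O_P(T_1^{-1/2})=\omega(1+o_P(1)),$$
because $T_1/T_0\to0$ and $\omega\sqrt{T_1}\to\infty$. The numerator of $\mathbb T_K$ is $\omega(1+o_P(1))$ and its denominator is $o_P(\omega)$. Hence $\mathbb T_K\to\infty$ in probability. ∎
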